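# A bivariant Chern character in entire cyclic cohomology without summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a multiplicative Chern character from Kasparov's $KK(A,B)$ to bivariant entire cyclic cohomology $HE(A,B)$, for all separable C\*-algebras with the precompact bornology. Meyer, who introduced this theory, expected that no such character exists. We also prove continuous homotopy invariance, C\*-stability and a universal coefficient theorem for $HE$. For Banach coefficient algebras, our character is represented by Perrot's even $p$-summable cocycles, and by his heat kernel cocycle for a constant θ-summable Dirac operator.

## 1. Introduction

For complete bornological algebras $A,B$, let $HE_*(A,B)$ be the homology of the complex of bounded maps $X(\mathcal TA)\to X(\mathcal TB)$, where $\mathcal T$ is the analytic tensor algebra [M1], [P2, §2]. **Banach algebras always carry the precompact bornology.** With this convention $HE$ is also called analytic cyclic cohomology.

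Algebras need not be unital. We write $\hat\otimes$ for the completed projective tensor product, and $\mathcal L,\mathcal K,\ell^p$ for the bounded, compact and Schatten class operators on $\ell^2(\mathbb N)$, where $1\le p<\infty$. We put $SB=C_0((0,1),B)$.

### Known results

Perrot [P2] gives explicit Chern cocycles for $p$-summable quasihomomorphisms, following Nistor [N]. He proves that their classes in *periodic* cyclic cohomology are multiplicative for composable pairs [P2, Theorem 6.8]. Under finite summability hypotheses, he shows that his entire heat kernel character [P1] retracts onto these cocycles. He leaves open the multiplicativity of the entire character in general.

The degree estimates were sharpened in [P3]. The characters of Cuntz [C], and recently of Datta and Mukherjee [DM], use stabilisation by smooth compact operators or Schatten ideals. Beyond finite summability, the best results I know are the following.

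* Puschnigg [Pu1] constructed a multiplicative character from $KK$ to *local* cyclic cohomology $HL$, a localisation of $HE$. For $B=\mathbb C$ he showed that the character of a θ-summable module agrees with it after passing to $HL$ [Pu2].
* Meyer [M1] constructed a character $KK_*(A,\mathbb C)\to HE_*(A,\mathbb C)$. Writing $HA$ for $HE$, he adds: "I expect that there is no bivariant Chern character from $KK_*(A,B)$ to $HA^*(A;B)$." He leaves continuous homotopy invariance and C\*-stability open, even for $B=\mathbb C$.

The bivariant question is recorded as open in [Pu2, §1]. In [M3], the groups $HE_*(C^*(G),\mathbb C)$ remain uncomputed even for the circle group $G$.

### New results

The analytic core of the paper is countable additivity.

**Theorem A.** Let $B,A_1,A_2,\dots$ be Banach algebras, and let $\bigoplus A_k$ be the $c_0$-direct sum. Restriction is an isomorphism
$$HE_*\Big(\bigoplus_k A_k,B\Big)\cong\prod_k HE_*(A_k,B).$$

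**Theorem B.**

1. On Banach algebras, $HE$ is invariant under continuous homotopies.
2. For every Banach algebra $B$, the corner embeddings $B\to\mathcal K\hat\otimes B$ and $B\to\ell^p\hat\otimes B$ are invertible in $HE$. For a C\*-algebra $B$, so is the corner embedding into the C\*-tensor product $\mathcal K\otimes B$.
3. On separable C\*-algebras there is a unique functor
$$\mathrm{ch}:KK_0(A,B)\to HE_0(A,B)$$
sending the class of each \*-homomorphism to its class in $HE$. It is additive. It extends to maps $KK_n(A,B):=KK_0(A,S^nB)\to HE_{n\bmod 2}(A,B)$, for $n\ge0$, which take all Kasparov products to composition products.
4. If $A$ is a separable C\*-algebra in the bootstrap class and $B$ is any Banach algebra, then
$$HE_j(A,B)\cong\bigoplus_{i=0,1}\mathrm{Hom}_{\mathbb Z}\big(K_i(A),HE_{i+j}(\mathbb C,B)\big).$$

By uniqueness, the functor in (3) lifts Puschnigg's character from $HL_0$ to $HE_0$. By (4), for a compact Lie group $G$ we have $HE_0(C^*(G),\mathbb C)=\mathbb C^{\widehat G}$ and $HE_1(C^*(G),\mathbb C)=0$.

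**Theorem C.** Let $A$ be a complete bornological algebra and $B$ a Banach algebra. Every pair $\rho$ of bounded homomorphisms $\rho_\pm:A\to\mathcal L\hat\otimes B$ whose difference is bounded into $\mathcal K\hat\otimes B$ has a character $\mathrm{ch}(\rho)\in HE_0(A,B)$, compatible with Theorem B(3). Moreover:

1. If $\rho$ is $p$-summable, Perrot's cocycle of any degree $2n\ge p$ represents $\mathrm{ch}(\rho)$.
2. If $\rho$ comes from a constant invertible θ-summable operator $D$, in the sense of §5, Perrot's heat kernel cocycle represents $\mathrm{ch}(\rho)$.

Thus the heat kernel character equals the algebraic one in $HE_0(A,B)$ itself, without finite summability. Its compatibility with Kasparov products follows; see (5.2).

**Scope.** Perrot allows arbitrary complete bornological coefficient algebras, whereas ours are Banach. We compare explicit cocycles only in the even case. The precompact bornology is essential: with the norm bornology, $HE_0(\mathcal K,\mathbb C)=0$ by Khalkhali's theorem [Kh], so Theorem B(3) would be false.

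## 2. The complex and its unbounded contraction

Write $[f]$ for the class of a homomorphism $f$, and call $f$ an *equivalence* if $[f]$ is invertible. Products are written as compositions. An extension is *admissible* if it has a bounded linear section. We use two results of Meyer [M1, M2].

**Excision.** An admissible extension $I\to E\to Q$ has a natural boundary class in $HE_1(Q,I)$. It gives six-term exact sequences in both variables, whose connecting maps are, up to sign, composition with this class. In particular $HE$ is split exact, and the boundary class is invertible if $[\mathrm{id}_E]=0$.

**Matrix stability.** The corner embedding $B\to M_k(B)$ is an equivalence.

### 2.1 Bounded maps as matrices

Let $A$ be a Banach algebra, with submultiplicative norm. Put $\Omega^0A=A$ and $\Omega^nA=A^{\hat\otimes(n+1)}\oplus A^{\hat\otimes n}$ for $n\ge1$.

For compact $K\subset A$, put $\|K\|=\sup_{a\in K}\|a\|$. Let $\langle K\rangle_n\subset\Omega^nA$ be the closed absolutely convex hull of the *elementary forms* $a_0da_1\cdots da_n$ and, if $n\geq1$, $da_1\cdots da_n$, with all $a_i\in K$. Then
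$$t^{\max(n,1)}\langle K\rangle_n\subset\langle tK\rangle_n\subset t^{n+1}\langle K\rangle_n\qquad(t\ge1),\tag{2.1}$$
and both inclusions are reversed for $0<t\le1$.

As a bornological space, $X(\mathcal TA)$ is the analytic completion of $\bigoplus\Omega^nA$. Concretely,
$$X(\mathcal TA)=\bigcup_{K\text{ compact}}\ \prod_{n\ge0}\langle K\rangle_n,$$
and the bounded sets are the subsets of these products. Indeed, by Grothendieck's theorems every compact subset of $\Omega^nA$ lies in some $\langle K\rangle_n$, and it suffices to use null sequences $K$. For such $K$, the elements of $\langle K\rangle_n$ are $\ell^1$-combinations of elementary forms. Together with $\langle K\rangle_n\subset2^{-n}\langle2K\rangle_n$, this gives the universal property of the completion.

The differential $\partial$ maps $\Omega^nA$ continuously to $\Omega^{n-1}A\oplus\Omega^{n+1}A$ [CQ].

Let $\mathcal M(A,B)$ be the space of all matrices $u=(u_{mn})$ of continuous linear maps $u_{mn}:\Omega^nA\to\Omega^mB$. It is a $\mathbb Z/2$-graded complex with differential
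$$\delta u=\partial u-(-1)^{|u|}u\partial .$$
Each entry of $\delta u$ involves only finitely many entries of $u$. By the description above, the bounded maps $X(\mathcal TA)\to X(\mathcal TB)$ form the subcomplex $\mathcal H(A,B)$ of those $u$ satisfying:

> For every compact $K\subset A$ there is a compact $L\subset B$ with $u_{mn}\langle K\rangle_n\subset\langle L\rangle_m$ for all $m,n$.

Thus $HE_*(A,B)=H_*(\mathcal H(A,B))$. All matrices below are taken to be of pure parity.

### 2.2 The contraction

The subcomplex $\bigoplus_n\Omega^nA$ is the $X$-complex of the uncompleted tensor algebra [CQ]. In each parity it is identified with $\bigoplus_{j\ge1}A^{\hat\otimes j}$. For even forms the identification is
$$a_0da_1\cdots da_{2i}\longleftrightarrow a_0\otimes\omega(a_1,a_2)\otimes\cdots\otimes\omega(a_{2i-1},a_{2i}),\qquad\omega(a,b)=ab-a\otimes b,$$
where $a_0$ may be absent. For odd forms it is $x\,da\leftrightarrow x\otimes a$.

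Let $\tau$ be the unsigned cyclic permutation of $A^{\hat\otimes j}$ that moves the last letter to the front. On words of length $j$, the differential is $\sum_{i=0}^{j-1}\tau^i$ from even to odd, and $1-\tau$ from odd to even. Define
$$h=\frac1j\sum_{i=0}^{j-1}(j-1-i)\tau^i\quad\text{(even to odd)},\qquad h=\frac1j\quad\text{(odd to even)}.$$
Since $(1-\tau)\sum_i(j-1-i)\tau^i=j-\sum_i\tau^i$, we have $\partial h+h\partial=1$.

This standard contraction need not extend to $X(\mathcal TA)$. However, its entries $h_{\ell n}:\Omega^nA\to\Omega^\ell A$ grow at most exponentially, with constants independent of $A$. Put $\phi(t)=t^4/512$.

**Lemma 2.1.** Let $T$ be $\partial$ or $h$. Then $T_{\ell n}=0$ for $\ell>n+1$. If $0<t\le1$ and $K$ is compact with $\|K\|\le\phi(t)$, there is a compact $K'$ with $\|K'\|\le t$ such that
$$T_{\ell n}\langle K\rangle_n\subset2^{-n-1}\langle K'\rangle_\ell\qquad\text{for all }\ell,n.$$

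*Proof.* Put $s=\phi(t)$. Let $G$ consist of $0$ and all nonempty finite products of elements of $K/(2s)$. Products of length $j$ have norm at most $2^{-j}$. So $G$ is compact and multiplicatively closed, and $\|G\|\le1$.

We count terms in three steps.

* An elementary $n$-form over $G$ is a signed sum of at most $2^{n+1}$ words over $G$, each of length $j\le n+1$.
* The map $T$ takes such a word to a combination of its cyclic permutations. The absolute values of the coefficients sum to at most $2j\le2^{n+1}$.
* A word of length $j$ over $G$ is a signed sum of at most $2^j$ elementary forms over $G$ of degree at most $j$. This follows by induction from the Fedosov rule $a\odot x=ax-da\,dx$ for the product in the tensor algebra.

Hence $T_{\ell n}=0$ for $\ell>n+1$, and $T_{\ell n}\langle G\rangle_n\subset8^{n+1}\langle G\rangle_\ell$.

By (2.1) we have $\langle K\rangle_n\subset(2s)^{(n+1)/2}\langle G\rangle_n$. For $\ell\le n+1$ we also have $\langle G\rangle_\ell\subset t^{-2(n+1)}\langle tG\rangle_\ell$. Since $8\sqrt{2s}\,t^{-2}=1/2$, the set $K'=tG$ works. ∎

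In particular $uh\in\mathcal M(A,B)$ is defined for every $u\in\mathcal M(A,B)$. With $\mathsf hu=(-1)^{|u|}uh$, we get
$$u=\delta\mathsf hu+\mathsf h\delta u.\tag{2.2}$$

## 3. Proof of Theorem A

The proof imitates the deduction of the Mittag-Leffler theorem from Runge's theorem. We approximate the unbounded primitive $\mathsf hu$ of a cocycle by a bounded map. This makes the cocycle arbitrarily small on a ball of fixed radius, and such cocycles can be summed. Cut-offs depending on the degree also occur in Meyer's construction for $B=\mathbb C$ [M1].

Call $u\in\mathcal M(A,B)$ **$(r,\varepsilon)$-controlled** if for every compact $K$ with $\|K\|\le r$ there is a compact $L$ with $\|L\|\le\varepsilon$ such that $u_{mn}\langle K\rangle_n\subset\langle L\rangle_m$ for all $m,n$.

Control is preserved by decreasing $r$, increasing $\varepsilon$, and pulling back along contractive homomorphisms. For $0<t\le1$ we also have:

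* **(C1)** A sum or difference of two $(r,\varepsilon)$-controlled matrices is $(r,2\varepsilon)$-controlled.
* **(C2)** If $w$ is $(t,\varepsilon)$-controlled, then $w\partial$ and $wh$ are $(\phi(t),\varepsilon)$-controlled.
* **(C3)** If $w$ is $(r,\phi(t))$-controlled, then $\partial w$ is $(r,t)$-controlled.

For (C1), use $\langle L\rangle_m+\langle L'\rangle_m\subset\langle2(L\cup L')\rangle_m$. For (C2), use Lemma 2.1 and $(n+2)2^{-n-1}\le1$. For (C3), use Lemma 2.1 in $B$ and $\sum_n2^{-n-1}=1$.

Fix the absolute constants $r_0=\phi(1)$, $r_1=\phi(r_0)$ and $r_2=\phi(r_1)$.

**Lemma 3.1 (approximation).** Let $u\in\mathcal H(A,B)$ and $0<\varepsilon\le1$. Then $uh=v+w$, where $v\in\mathcal H(A,B)$ and $w$ is $(r_0,\varepsilon)$-controlled.

*Proof.* **Step 1: a uniform bound.** We claim that $u$ is $(1/R,R)$-controlled for some integer $R\ge1$. Otherwise, for each $j$ choose a compact $K^j$ with $\|K^j\|\le1/j$ for which no $L$ with $\|L\|\le j$ works. The set $\{0\}\cup\bigcup_jK^j$ is compact, so a single compact $L$ works for all $K^j$. This is a contradiction once $j\ge\|L\|$.

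Rescale using (2.1). For every compact $K'$ with $\|K'\|\le1$ we obtain a compact $L$ with $\|L\|\le1$ and
$$u_{m\ell}\langle K'\rangle_\ell\subset R^{\ell+m+2}\langle L\rangle_m\qquad\text{for all }m,\ell.\tag{3.1}$$

**Step 2: the splitting.** Choose an integer $N\geq1$ with $2^{-N}R\le\varepsilon/2$, and put
$$w_{mn}=\sum_{\ell:\ N(\ell+m+2)\le n}u_{m\ell}h_{\ell n},\qquad v_{mn}=\sum_{\ell:\ N(\ell+m+2)>n}u_{m\ell}h_{\ell n}.$$
Both sums are finite, and $v+w=uh$.

**Step 3: $w$ is controlled.** Let $K$ be compact with $\|K\|\le r_0$. Take $K'$ from Lemma 2.1 with $t=1$, and then $L$ from (3.1). Each term of $w_{mn}$ satisfies
$$u_{m\ell}h_{\ell n}\langle K\rangle_n\subset2^{-n}R^{\ell+m+2}\langle L\rangle_m\subset(\varepsilon/2)^{\ell+m+2}\langle L\rangle_m .$$
Summing over $\ell$ gives $w_{mn}\langle K\rangle_n\subset\varepsilon^{m+1}\langle L\rangle_m\subset\langle\varepsilon L\rangle_m$.

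**Step 4: $v$ is bounded.** Let $K$ be any compact set. Choose $s\ge1$ with $\|K/s\|\le r_0$. Lemma 2.1 and (2.1) give a compact $K'$ with $h_{\ell n}\langle K\rangle_n\subset s^{n+1}\langle K'\rangle_\ell$ for all $\ell,n$.

Put $c=s^N$. For the terms of $v_{mn}$ we have $n+1\le N(\ell+m+2)$, hence $s^{n+1}\le c^{\ell+m+2}$. Since $u$ is bounded, there is a compact $L$ with $u_{m\ell}\langle2cK'\rangle_\ell\subset\langle L\rangle_m$ for all $m,\ell$. So each term of $v_{mn}$ satisfies
$$u_{m\ell}h_{\ell n}\langle K\rangle_n\subset c^{\ell+m+2}(2c)^{-\ell}\langle L\rangle_m=2^{-\ell}c^{m+2}\langle L\rangle_m .$$
Therefore $v_{mn}\langle K\rangle_n\subset2c^{m+2}\langle L\rangle_m\subset\langle2c^3L\rangle_m$ for all $m,n$. ∎

**Lemma 3.2.** Let $u\in\mathcal H(A,B)$ and $0<\varepsilon\le1$.

(a) If $\delta u=0$, then $u$ is cohomologous in $\mathcal H(A,B)$ to an $(r_1,\varepsilon)$-controlled cocycle.

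(b) If $\delta u$ is $(r_1,\varepsilon)$-controlled, then $\delta u=\delta u'$ for some $(r_2,2\varepsilon)$-controlled $u'\in\mathcal H(A,B)$.

*Proof.* By Lemma 3.1, write $\mathsf hu=v+w$, where $v\in\mathcal H(A,B)$ and $w$ is $(r_0,\phi(\varepsilon/2))$-controlled. Put $u'=u-\delta v\in\mathcal H(A,B)$. By (2.2),
$$u'=\delta w+\mathsf h\delta u .$$
By (C1)–(C3), $\delta w$ is $(r_1,\varepsilon)$-controlled. This proves (a). In case (b), $\mathsf h\delta u$ is $(r_2,\varepsilon)$-controlled by (C2), and (C1) finishes the proof. ∎

Now let $A=\bigoplus_{k\ge1}A_k$ and $A^k=\bigoplus_{j\ge k}A_j$, with the supremum norms. Let $q_k:A\to A^k$ be the projection.

**Lemma 3.3.** Fix $r,c>0$. For each $k$, let $u^k\in\mathcal H(A^k,B)$ be $(r,c4^{-k})$-controlled. Then $\sum_kq_k^*u^k$ converges, pointwise in each matrix entry, to an element of $\mathcal H(A,B)$.

*Proof.* Let $K\subset A$ be compact. Then $\|q_kK\|\to0$. Choose compact sets $L^k\subset B$ with $u^k_{mn}\langle q_kK\rangle_n\subset\langle L^k\rangle_m$ for all $m,n$. For all large $k$ we have $\|q_kK\|\le r$, so we may take $\|L^k\|\le c4^{-k}$.

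Then $L=\{0\}\cup\bigcup_k2^kL^k$ is compact, and
$$(q_k^*u^k)_{mn}\langle K\rangle_n\subset2^{-k}\langle L\rangle_m\qquad\text{for all }k,m,n.$$
So each entry of the series converges uniformly on $\langle K\rangle_n$, with values in $\langle L\rangle_m$. In particular the convergence is uniform on compact sets, so the limit entries are continuous. ∎

Such limits commute with $\delta$ and with restriction to subalgebras.

**Surjectivity.** Given classes in $HE_j(A_k,B)$, represent the $k$-th by an $(r_1,4^{-k})$-controlled cocycle, using Lemma 3.2(a). Pull it back along the projection $A^k\to A_k$, and sum by Lemma 3.3. The sum is a cocycle on $A$ with the prescribed restrictions.

**Injectivity.** Let $g\in\mathcal H(A,B)$ be a cocycle whose restriction to every $A_k$ is a coboundary. By Lemma 3.2(a), choose an $(r_1,4^{-k})$-controlled cocycle $g^k\in\mathcal H(A^k,B)$ cohomologous to $g|_{A^k}$.

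Let $\pi_k:A^k\to A^{k+1}$ be the projection. The class of $g^k-\pi_k^*g^{k+1}$ vanishes on both summands of $A^k=A_k\oplus A^{k+1}$. By split exactness this cocycle is a coboundary, and by (C1) it is $(r_1,2\cdot4^{-k})$-controlled. Lemma 3.2(b) gives an $(r_2,4\cdot4^{-k})$-controlled $u^k\in\mathcal H(A^k,B)$ with
$$\delta u^k=g^k-\pi_k^*g^{k+1}.$$
By Lemma 3.3, $u=\sum_kq_k^*u^k$ lies in $\mathcal H(A,B)$. The same lemma, applied to the $g^k$, shows that $q_k^*g^k\to0$ entrywise. Hence
$$\delta u=\sum_k\big(q_k^*g^k-q_{k+1}^*g^{k+1}\big)=g^1,$$
and $[g]=[g^1]=0$. This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 Difference classes

We recall the standard construction of Cuntz. Let $E$ be a Banach algebra. Let $I\subset E$ be an ideal with its own complete norm, for which the inclusion and the multiplications are continuous. The algebra
$$E^{(2)}=\{(x,y)\in E\oplus E:x-y\in I\}$$
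is a split extension of $E$ by $I$. The quotient map is $(x,y)\mapsto y$, and the inclusion is $i(x)=(x,0)$.

Let $f,g:A\to E$ be bounded homomorphisms with $f-g$ bounded into $I$. By split exactness there is a unique class $[f,g]\in HE_0(A,I)$ with
$$[i]\circ[f,g]=[(f,g)]-[(g,g)].$$
It has the following properties.

* **(D1)** It is natural in $A$ and in the pair $(E,I)$, and $[f,f]=0$.
* **(D2)** Its image in $HE_0(A,E)$ is $[f]-[g]$.
* **(D3)** $[f_1,f_2]+[f_2,f_3]=[f_1,f_3]$.

Property (D1) follows from uniqueness. For (D2), apply the first projection.

For (D3), it suffices to treat the three projections of the algebra of triples in $E$ that are congruent modulo $I$. Through its third projection, this algebra is a split extension of $E$ by $I\oplus I$. So the identity can be checked on the two copies of $I$ and on the diagonal copy of $E$. There it reads $1+0=1$, $-1+1=0$ and $0+0=0$.

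### 4.2 Homotopy invariance

The argument is a swindle, in the spirit of the automatic homotopy invariance theorems of Kasparov and Higson [H2].

Let $B$ be a Banach algebra. It suffices to show that the evaluations $\mathrm{ev}_0,\mathrm{ev}_1:C([0,1],B)\to B$ have the same class.

Let $\mathcal D$ be the countable set of dyadic subintervals $[j2^{-n},(j+1)2^{-n}]$ of $[0,1]$. Put $E=\ell^\infty(\mathcal D,B)$ and $I=c_0(\mathcal D,B)$. Define homomorphisms
$$l,m,r:C([0,1],B)\to E$$
by evaluating at the left endpoint, midpoint and right endpoint of each interval. By uniform continuity they are congruent modulo $I$.

Let $\alpha_0:E\to B$ be the coordinate at the interval $[0,1]$. Define $\alpha_1,\alpha_2:E\to E$ by
$$(\alpha_1x)(J)=x(\text{left half of }J),\qquad(\alpha_2x)(J)=x(\text{right half of }J).$$
Both preserve $I$, and
$$\alpha_1l=l,\quad\alpha_1r=m,\quad\alpha_2l=m,\quad\alpha_2r=r.$$

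By Theorem A there is a unique $\Sigma\in HE_0(I,B)$ that restricts to the identity on every summand. Each dyadic interval is exactly one of the following: $[0,1]$ itself, a left half, or a right half. So uniqueness gives
$$\Sigma=[\alpha_0]+\Sigma\circ[\alpha_1]+\Sigma\circ[\alpha_2]\qquad\text{in }HE_0(I,B).$$
Compose with $[l,r]$ and use (D1)–(D3):
$$\begin{aligned}\Sigma\circ[l,r]&=[\mathrm{ev}_0]-[\mathrm{ev}_1]+\Sigma\circ[l,m]+\Sigma\circ[m,r]\\&=[\mathrm{ev}_0]-[\mathrm{ev}_1]+\Sigma\circ[l,r].\end{aligned}$$
Hence $[\mathrm{ev}_0]=[\mathrm{ev}_1]$, which proves B(1).

In particular, the cone extension $SB\to C_0((0,1],B)\to B$ has an invertible boundary class $\beta_B\in HE_1(B,SB)$, natural in $B$.

### 4.3 Stability

**Proposition 4.1.** Let $A_1\subset A_2\subset\cdots$ be closed subalgebras of a Banach algebra $A$. Suppose there are continuous linear maps $P_k:A\to A_k$ with $P_ka\to a$ for all $a\in A$. If every inclusion $A_1\to A_k$ is an equivalence, then so is $A_1\to A$.

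*Proof.* We use the usual mapping telescope
$$Y=\{f\in C([0,\infty],A):f(0)=0,\ f([0,k])\subset A_k\text{ for all }k\ge1\}.$$
It is contractible through $f_s(t)=f(\min(s,t))$, $s\in[0,\infty]$. Evaluation at $\infty$, and then at the positive integers, gives extensions
$$Y_0\to Y\to A,\qquad\bigoplus_kSA_k\to Y_0\to\bigoplus_kA_k .$$
Both are admissible. For the first, interpolate linearly between the values $0,P_1a,P_2a,\dots$; this section is bounded by the Banach–Steinhaus theorem. For the second, interpolate linearly between $0,a_1,a_2,\dots$.

Make the same construction for the constant sequence $A_1=A_1=\cdots$ inside $A_1$, obtaining algebras $Y'$ and $Y_0'$. The resulting extensions map to those above.

Each $SA_1\to SA_k$ is an equivalence, by naturality of $\beta$. By Theorem A and the Yoneda lemma, the maps $\bigoplus_kA_1\to\bigoplus_kA_k$ and $\bigoplus_kSA_1\to\bigoplus_kSA_k$ are equivalences. By the five lemma, so is $Y'_0\to Y_0$. Since $Y'$ and $Y$ are contractible, a second application of the five lemma shows that $A_1\to A$ is an equivalence. ∎

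Apply this to $\mathcal K\hat\otimes B$, $\ell^p\hat\otimes B$ or $\mathcal K\otimes B$. Take $A_k=M_k(B)$, and let $P_k$ be compression to the first $k$ basis vectors. Together with matrix stability this proves B(2).

### 4.4 The Chern character

Higson's theorem [H1] states the following. A homotopy invariant, C\*-stable, split exact functor from separable C\*-algebras to an additive category extends uniquely to a functor on $KK_0$, and this extension is additive. By excision, B(1) and B(2), it applies to $f\mapsto[f]\in HE_0$. This gives $\mathrm{ch}$ on $KK_0$.

For $y\in KK_0(B,C)$, the assignment $y\mapsto\beta_C^{-1}\circ\mathrm{ch}(Sy)\circ\beta_B$ is a functor that agrees with $\mathrm{ch}$ on \*-homomorphisms. By uniqueness,
$$\mathrm{ch}(Sy)\circ\beta_B=\beta_C\circ\mathrm{ch}(y).\tag{4.1}$$
Put $\beta_B^{(n)}=\beta_{S^{n-1}B}\circ\cdots\circ\beta_B$. For $x\in KK_0(A,S^nB)$, define
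$$\mathrm{ch}_n(x)=(\beta^{(n)}_B)^{-1}\circ\mathrm{ch}(x).$$
The Kasparov product of $x$ with $y\in KK_0(B,S^mC)$ is $S^ny\circ x$. Applying (4.1) $n$ times gives
$$\mathrm{ch}_{n+m}(S^ny\circ x)=\mathrm{ch}_m(y)\circ\mathrm{ch}_n(x).$$
This proves B(3).

### 4.5 The universal coefficient theorem

Fix $j$ and a Banach algebra $B$, and put $\Phi(A)=HE_j(A,B)$. Identify $K_i(A)$ with $KK_0(S^i\mathbb C,A)$. Composition with $\mathrm{ch}$ defines a transformation
$$\Phi(A)\to\bigoplus_{i=0,1}\mathrm{Hom}_{\mathbb Z}\big(K_i(A),\Phi(S^i\mathbb C)\big),\tag{4.2}$$
natural for $KK_0$-morphisms. It is bijective for $A=\mathbb C$ and $A=S\mathbb C$.

Both sides turn countable $c_0$-sums into products; for the left side this is Theorem A. Both sides turn Puppe sequences of \*-homomorphisms into exact sequences. For the left side this follows from excision and B(1). For the right side it holds because complex vector spaces are injective abelian groups.

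So the class of algebras $A$ such that (4.2) is bijective for all $S^nA$ contains $\mathbb C$. It is closed under $KK$-equivalence, suspension, mapping cones and countable sums. These operations generate the bootstrap class from $\mathbb C$ [RS]. Finally, $\Phi(S^i\mathbb C)\cong HE_{i+j}(\mathbb C,B)$ through $\beta_{\mathbb C}$. This proves B(4). ∎

## 5. Proof of Theorem C

### 5.1 Definitions

Let $H=\ell^2(\mathbb N)\oplus\ell^2(\mathbb N)$, with its usual grading, and let $F$ exchange the two summands. Even bounded operators on $H$ are pairs $a=(a_+,a_-)$. Put $\vartheta(a)=FaF=(a_-,a_+)$.

Let $D$ be an odd invertible self-adjoint operator on $H$ with
$$D|D|^{-1}=F,\qquad\mathrm{Tr}\,e^{-tD^2}<\infty\quad\text{for all }t>0.$$
We use three $\vartheta$-invariant Banach algebras of even operators:

* $\mathcal U=\{a:a_+-a_-\in\mathcal K\}$, with the operator norm;
* $\mathcal U_p=\{a:a_+-a_-\in\ell^p\}$, with norm $\|a\|+\|a_+-a_-\|_p$;
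* $\mathcal U_D=\{a:a\text{ preserves }\mathrm{Dom}\,D\text{ and }[D,a]\text{ is bounded}\}$, with norm $\|a\|+\|[D,a]\|$.

Clearly $\mathcal U_p\subset\mathcal U$. By the Baaj–Julg theorem [BJ], $[F,a]$ is compact for $a\in\mathcal U_D$, so also $\mathcal U_D\subset\mathcal U$.

A pair as in Theorem C is the same as a bounded homomorphism $\rho:A\to\mathcal U\hat\otimes B$. It is *$p$-summable* if it is given by a bounded homomorphism into $\mathcal U_p\hat\otimes B$. It *comes from $D$* if it is given by a bounded homomorphism into $\mathcal U_D\hat\otimes B$. In the latter case the associated unbounded bimodule is $(H\hat\otimes\widetilde B,\rho,D\otimes1)$, where $\widetilde B$ is the unitalisation.

Let $e$ be a rank one projection and let $\iota(b)=e\otimes b\in\mathcal K\hat\otimes B$. By Theorem B, the class $[\iota]$ is invertible and independent of $e$. Define
$$\mathrm{ch}(\rho)=[\iota]^{-1}\circ[\rho_+,\rho_-]\in HE_0(A,B).$$
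Put $\iota_+(b)=(e,0)\otimes b$, and write $\vartheta$ also for $\vartheta\otimes1$. By (D1)–(D3), $\mathrm{ch}(\rho)$ is natural in $A$, and
$$\mathrm{ch}(\vartheta\rho)=-\mathrm{ch}(\rho),\qquad\mathrm{ch}(\iota_+)=1.\tag{5.1}$$

**Compatibility with Theorem B(3).** Let $j_A:A\to\bar A$ and $j_B:B\to\bar B$ be bounded homomorphisms to separable C\*-algebras. Say that $\rho$ *represents* $x\in KK_0(\bar A,\bar B)$ if $x$ is given by a Cuntz pair $\bar\rho_\pm:\bar A\to M(\mathcal K\otimes\bar B)$ such that $\bar\rho_\pm j_A$ is the image of $\rho_\pm$ under $\mathcal L\hat\otimes B\to M(\mathcal K\otimes\bar B)$.

In $KK$ one has $x=[\iota]^{-1}\circ[\bar\rho_+,\bar\rho_-]$, with the difference class formed in a separable subalgebra of the multiplier algebra. The additive functor $\mathrm{ch}$ preserves this formula. So (D1) gives
$$[j_B]\circ\mathrm{ch}(\rho)=\mathrm{ch}(x)\circ[j_A].$$
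If $\rho_1,\rho_2,\rho_3$ represent $x\in KK_0(\bar A,\bar B)$, $y\in KK_0(\bar B,\bar C)$ and their Kasparov product, it follows that
$$[j_C]\circ\mathrm{ch}(\rho_3)=[j_C]\circ\mathrm{ch}(\rho_2)\circ\mathrm{ch}(\rho_1).\tag{5.2}$$
The factor $[j_C]$ can be dropped whenever $j_C$ is an equivalence, for instance when $C=\bar C=\mathbb C$.

### 5.2 A uniqueness lemma

The operator $|D|$ is even and commutes with $F$, so $|D|=(\Lambda,\Lambda)$. When working with $\mathcal U_D$, choose an orthonormal basis of eigenvectors of $\Lambda$, and let $e$ project onto the first one.

**Lemma 5.1.** Let $\mathcal V$ be $\mathcal U_p$ or $\mathcal U_D$. If $z\in HE_0(\mathcal V\hat\otimes B,B)$ satisfies $z\circ[\vartheta]=-z$ and $z\circ[\iota_+]=0$, then $z=0$.

*Proof.* Let $J=\ell^p\oplus\ell^p$ in the first case, and $J=\mathcal U_D\cap\mathcal K(H)$ in the second. Then $\mathrm{id}-\vartheta$ maps $\mathcal V$ continuously to $J$.

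Tensor the split extension $J\to\mathcal V^{(2)}\to\mathcal V$ of §4.1 with $B$. As in (D2), the class $1-[\vartheta]$ factors through $J\hat\otimes B\to\mathcal V\hat\otimes B$. Since $2z=z\circ(1-[\vartheta])$, it suffices to show that $z$ vanishes on $J\hat\otimes B$.

By hypothesis $z$ vanishes on both $\iota_+$ and $\vartheta\iota_+$. It therefore suffices to prove that
$$(\iota_+,\vartheta\iota_+):B\oplus B\to J\hat\otimes B$$
is an equivalence. For $\mathcal U_p$ this is B(2).

For $\mathcal U_D$, consider the closed subalgebra $J_0=\{a\in J:[D,a]\text{ is compact}\}$. Let $p_k$ project onto the first $k$ basis vectors in both summands of $H$. It commutes with $D$, so $p_kap_k\to a$ in the norm of $J_0$ for every $a\in J_0$. Also $p_kJ_0p_k=M_k\oplus M_k$. By Proposition 4.1, $B\oplus B\to J_0\hat\otimes B$ is an equivalence.

It remains to treat the inclusion $i:J_0\to J$. We use Cuntz's argument for Schatten ideals [C]. By the Leibniz rule, $J\cdot J\subset J_0$. Hence
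$$E=\{f\in C_0((0,1],J):f(t)-tf(1)\in J_0\text{ for all }t\}$$
is a Banach algebra. Evaluation at $1$ gives morphisms of admissible extensions
$$\begin{array}{ccccc}SJ_0&\to&C_0((0,1],J_0)&\to&J_0\\ \| &&\downarrow&&\downarrow\\ SJ_0&\to&E&\to&J\\ \downarrow&&\downarrow&&\|\\ SJ&\to&C_0((0,1],J)&\to&J.\end{array}$$
Tensor with $B$, and let $\beta$ be the boundary class of the middle row. The top and bottom rows have contractible middle terms, so their boundary classes are invertible. By naturality these classes are $\beta\circ[i\otimes1]$ and $[Si\otimes1]\circ\beta$. Thus $\beta$ has a left and a right inverse, and so $[i\otimes1]$ is invertible. ∎

Apply Lemma 5.1 to a difference of two classes, in the universal case $A=\mathcal V\hat\otimes B$, $\rho=\mathrm{id}$. It shows that any class attached to homomorphisms $\rho:A\to\mathcal V\hat\otimes B$ which is natural in $A$ and satisfies (5.1) equals $\mathrm{ch}(\rho)$. Both of Perrot's constructions are natural in $A$ at the chain level. It remains to see that they are defined in the universal case and satisfy (5.1).

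### 5.3 The $p$-summable cocycles

For every $p$-summable $\rho$ and $2n\ge p$, Perrot defines the bounded chain map $\mathrm{Tr}\,X(\varphi_*)\gamma_A^{2n}$, where $\varphi=\rho_+*\rho_-$ [P2, §6].

The universal cocycle of [P2, Proposition 5.1] changes sign when the two copies of the algebra in the free product are exchanged. Indeed, its even component is a product of $2n+1$ differences. Its odd component is a difference of two terms which are exchanged. This gives the first identity in (5.1).

For $\rho=\iota_+$, the trace only removes the factor $e$, and the cocycle is $X(\mathcal T(\mathrm{id}_B*0))\gamma^{2n}_B$. These maps, for all $n\ge0$, differ by coboundaries of bounded cochains [P2, Proposition 5.2]. For $n=0$ one gets the identity [P2, Remark 6.4]. This proves C(1).

### 5.4 The heat kernel cocycle

Put $R=\mathcal TB$. As in [P2, §6], $\rho$ lifts to a bounded homomorphism $\rho_*:\mathcal TA\to\mathcal U_D\hat\otimes R$. Since $D$ is constant, its lift is again $D\otimes1$. Perrot's character [P2, §3] is the class of
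$$X(\mathcal TA)\xrightarrow{\ \gamma\ }\Omega_\epsilon\mathcal TA\xrightarrow{\ \chi\ }X(R).$$
Here $\gamma$ is the natural Goodwillie map. The map $\chi$ is a supertrace of Duhamel integrals involving $e^{-sD^2}$, $\rho_*$, $[D,\rho_*]$ and $\mathbf d\rho_*$.

By [P2, Definition 3.3 and Proposition 3.4], $\chi$ is a bounded chain map provided the following holds for each $t>0$. The Duhamel series
$$\sum_{n\ge0}(-t)^n\int_{\Delta_n}e^{-ts_0D^2}\Theta\,e^{-ts_1D^2}\cdots\Theta\,e^{-ts_nD^2}\,ds,\qquad\Theta=[D,\rho_*]-\mathbf d\rho_*,$$
must be a bounded map from the bar complex, with weights $\lfloor n/2\rfloor!$ on $n$-tensors, to forms over $R$ with trace class coefficients, with weights $1/\lfloor k/2\rfloor!$ on $k$-forms. As in [P2], the coefficients are measured in trace norm. We verify this condition.

**Products in $R$.** We claim that for every bounded $Z\subset R$ there are a constant $c$ and a bounded disk $W\subset\widetilde R$ with $Z^n\subset c^nW$ for all $n$.

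Let $\sigma:B\to R$ be the canonical linear section and let $\mathcal JB=\ker(R\to B)$. After rescaling, $Z\subset\sigma(G)+N$, where $G\subset B$ is compact and multiplicatively closed and $N\subset\mathcal JB$ is bounded. Enlarge $N$ to contain $\sigma(ab)-\sigma(a)\sigma(b)$ for all $a,b\in G$. Put $V=\sigma(G)\cup\{1\}$, and let $W$ be the absolutely convex hull of $\bigcup_{j\ge0}(VN)^jV$.

The ideal $\mathcal JB$ is analytically nilpotent [M1], which means that the union of all powers of a bounded subset is bounded. Hence $W$ is bounded. Expanding products gives $WZ\subset3W$, so $Z^n\subset3^nW$. This proves the claim.

**The estimate.** It suffices to evaluate the series on $n$ arguments $a_i\otimes x_i\in\mathcal U_D\otimes R$, with the $a_i$ and $x_i$ in fixed bounded sets. Below, $c$ denotes constants independent of $n$.

Only the $n$-th Duhamel term contributes. It is a sum of $2^n$ tensors, each the product of an operator and a form of some degree $k\le n$. By Hölder's inequality and $\mathrm{vol}\,\Delta_n=1/n!$, the operator has trace norm at most $\mathrm{Tr}(e^{-tD^2})\,c^n/n!$. By the Leibniz rule and the claim, the form lies in $c^n$ times the absolutely convex hull of $W(\mathbf dW)^k$. Absorb the factor $2^n$ into $c^n$. The multinomial inequality gives
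$$\frac{\lfloor n/2\rfloor!\;c^n}{n!}\le\frac{c^k}{\lfloor k/2\rfloor!}\cdot\frac{c^{n-k}}{\lfloor(n-k)/2\rfloor!}.$$
The last factor is bounded uniformly in $n$ and $k$, and $c^k$ is absorbed by rescaling $W$. So the condition holds for every $\rho$ that comes from $D$.

**The identities (5.1).** The odd involution $F$ commutes with $D$, and $\mathrm{Tr}_s(FTF)=-\mathrm{Tr}_s(T)$ for trace class $T$. So replacing $\rho$ by $\vartheta\rho$ changes the sign of $\chi$.

For $\rho=\iota_+$, only the two-dimensional $D$-invariant subspace $p_1H$ contributes to $\chi$. On this subspace $D$ is bounded, and the homotopy $sD$, $0\le s\le1$, preserves the class [P2, Proposition 3.5]. At $s=0$ the map $\chi$ is the canonical projection $\Omega_\epsilon\mathcal TB\to X(\mathcal TB)$, which is a left inverse of $\gamma$ [P1, Proposition 4.2]. So the class is $1$.

Lemma 5.1 now gives C(2). ∎

## References

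[BJ] S. Baaj, P. Julg, *Théorie bivariante de Kasparov et opérateurs non bornés dans les C\*-modules hilbertiens*, C. R. Acad. Sci. Paris 296 (1983).

[C] J. Cuntz, *Bivariante K-Theorie für lokalkonvexe Algebren und der Chern-Connes-Charakter*, Doc. Math. 2 (1997).

[CQ] J. Cuntz, D. Quillen, *Cyclic homology and nonsingularity*, J. Amer. Math. Soc. 8 (1995).

[DM] A. Datta, D. Mukherjee, *Bivariant K-theory for bornological algebras*, arXiv:2611.28329.

[H1] N. Higson, *A characterization of KK-theory*, Pacific J. Math. 126 (1987).

[H2] N. Higson, *Algebraic K-theory of stable C\*-algebras*, Adv. Math. 67 (1988).

[Kh] M. Khalkhali, *Algebraic connections, universal bimodules and entire cyclic cohomology*, Comm. Math. Phys. 161 (1994).

[M1] R. Meyer, *Analytic cyclic cohomology*, thesis, Münster, 1999, arXiv:math/9906205.

[M2] R. Meyer, *Excision in entire cyclic cohomology*, J. Eur. Math. Soc. 3 (2001).

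[M3] R. Meyer, *Comparisons between periodic, analytic and local cyclic cohomology*, arXiv:math/0205276.

[N] V. Nistor, *A bivariant Chern–Connes character*, Ann. of Math. 138 (1993).

[P1] D. Perrot, *A bivariant Chern character for families of spectral triples*, arXiv:math-ph/0103016.

[P2] D. Perrot, *Retraction of the bivariant Chern character*, arXiv:math-ph/0202016.

[P3] D. Perrot, *Secondary invariants for Fréchet algebras and quasihomomorphisms*, arXiv:0804.1042.

[Pu1] M. Puschnigg, *Diffeotopy functors of ind-algebras and local cyclic cohomology*, Doc. Math. 8 (2003).

[Pu2] M. Puschnigg, *Characters of Fredholm modules and a problem of Connes*, arXiv:math/0604528.

[RS] J. Rosenberg, C. Schochet, *The Künneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor*, Duke Math. J. 55 (1987).
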